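# The Complete Internal Bremsstrahlung Spectrum in the Inert Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy inert doublet dark matter annihilates from a superposition of neutral and charged pairs, which are mixed by the Sommerfeld effect. We derive in closed form the photon spectrum of all three-body annihilations of this superposition, at tree level and leading power in $M_W/M$, for arbitrary quartic couplings. Besides $W^+W^-\gamma$, the final states $f\bar f\gamma$ and $Zh\gamma$ contribute at the same order, although previous studies of the model omit them. We then obtain a lower bound on the spectrum which holds for all quartic couplings and all Sommerfeld factors. The bound itself has a peak near the endpoint, so neither effect can cancel the hard photon signal. The results extend to any electroweak multiplet of scalars or fermions.

## 1 Introduction

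The inert doublet model [1] adds to the Standard Model a second scalar doublet whose lightest component is stabilized by a $Z_2$ symmetry. When its mass $M$ exceeds about 500 GeV, this particle is a thermal dark matter candidate within reach of Cherenkov telescopes. Such instruments are especially sensitive to narrow structures near $E_\gamma=M$, so the hard part of the photon spectrum must be known well.

Garcia-Cely and Ibarra [2] computed the tree-level spectrum of $H^0H^0\to W^+W^-\gamma$. They found a bump near the endpoint and argued that it is generic for quartic couplings smaller than about 2. At TeV masses, however, the Sommerfeld effect [3] mixes $H^0H^0$ with $A^0A^0$ and $H^+H^-$ before the annihilation. Ref. [4] included this mixing in a numerical scan, with $W^+W^-\gamma$ as the only three-body final state. Similar numerical calculations exist for the wino [5] and for larger multiplets [6].

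Analytic spectra covering all photon energies are known for neutral pairs [2,7]. For the charged pairs of fermionic multiplets, the region $E_\gamma\simeq M$ has been calculated with resummation of Sudakov logarithms [8,9]. Ref. [10] joins these results to a collinear approximation at lower energies. It also points out that $f\bar f\gamma$ and $Zh\gamma$ contribute at the endpoint but are absent from that approximation. Total rates are known at one loop for fermions [11]. To our knowledge, the complete three-body spectrum of a general superposition of pairs has not been given for any multiplet.

In this paper we calculate that spectrum and use it to turn the genericity argument of Ref. [2] into an inequality. Section 2 introduces the model and the two-body amplitudes which enter the result. Section 3 presents the spectrum and compares it with known limits. Section 4 derives the lower bounds and quantifies the new channels, and Section 5 contains our conclusions. The derivation of the spectrum is given in the Appendix.

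## 2 The inert doublet model

The inert doublet $\eta=(H^+,(H^0+iA^0)/\sqrt2)^T$ has hypercharge $1/2$. It couples to the Higgs doublet $\Phi$ through

$$
V\supset\lambda_3|\Phi|^2|\eta|^2+\lambda_4|\Phi^\dagger\eta|^2+\frac{\lambda_5}{2}\left[(\Phi^\dagger\eta)^2+{\rm h.c.}\right].\tag{1}
$$

We take $H^0$, with mass $M$, to be the dark matter particle, and we expand in

$$
\epsilon=\frac{M_W}{2M}\tag{2}
$$

at fixed couplings. The relative mass splittings within the doublet are then $O(\epsilon^2)$.

In the $s$-wave, the Sommerfeld effect replaces the annihilation amplitude by

$$
\mathcal M=d_{11}\mathcal M(H^0H^0)+d_{12}\mathcal M(A^0A^0)+\sqrt2\,d_{13}\mathcal M(H^+H^-),\tag{3}
$$

where each pair is at rest (Eq. (18) of Ref. [4]). The factors $d_{1i}$ solve a Schrödinger problem and do not depend on the final state. We leave them arbitrary and define $d_0=d_{11}+d_{12}$ and $d_c=\sqrt2\,d_{13}$. The perturbative case of Ref. [2] is $d_0=1$, $d_c=0$.

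Four contact vertices of the superposition (3) will be needed. Those for $W^+W^-$, for the Goldstone pair $G^+G^-$, for $\gamma W^3$ and for $\gamma B$ have strengths $a_W$, $a_G$, $e\,a_3/g$ and $e\,a_Y/g'$, respectively, with

$$
a_W=\frac{g^2}{2}(d_0+d_c),\qquad a_G=\lambda_3d_0+(\lambda_3+\lambda_4)d_c,\qquad a_3=g^2d_c,\qquad a_Y=g'^2d_c .\tag{4}
$$

They fix the cross section into transverse $W$ bosons and the strength of the photon line:

$$
(\sigma v)_{TT}=\frac{|a_W|^2}{16\pi M^2},\qquad 
(\sigma v)_{\rm line}\equiv2(\sigma v)_{\gamma\gamma}+(\sigma v)_{\gamma Z}=\frac{e^2}{16\pi M^2}\left(\frac{|a_3|^2}{g^2}+\frac{|a_Y|^2}{g'^2}\right).\tag{5}
$$

Our derivation uses the doublet only through these vertices. It therefore applies to a scalar multiplet of any isospin $j$ and hypercharge $Y$. If $d_i$ is the weight of the pair formed by the component $i$ and its antiparticle, then

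$$
a_W=g^2\sum_id_i\left[j(j+1)-T_{3i}^2\right],\qquad a_3=2g^2\sum_id_iQ_iT_{3i},\qquad a_Y=2g'^2Y\sum_id_iQ_i ,\tag{6}
$$

and $a_G$ is the corresponding quartic vertex.

## 3 Internal bremsstrahlung from neutral and charged pairs

Let $x=E_\gamma/M$ and $z=1-x$. We consider $z\geq m_t^2/M^2$, where all recoil channels are open. This excludes only a window of width $O(\epsilon^2)$ next to the line, and it includes the bump, which lies at $z=O(\epsilon)$. Define

$$
\theta=\frac{z^2}{z^2+\epsilon^2x^2},\qquad B=\ln\frac{z}{\epsilon^2},\qquad C=\ln\frac{\theta}{z},\qquad b=B-1+2x^2 .\tag{7}
$$

As shown in the Appendix, the sum over all tree-level three-body final states containing a photon is

$$
\frac{d(\sigma v)}{dx}=\frac{\alpha}{128\pi^2M^2}\left[F_{WW\gamma}+F_{f\bar f\gamma}+F_{Zh\gamma}+\mathcal R\right],\tag{8}
$$

where

$$
\begin{aligned}
F_{WW\gamma}={}&F_1|a_W|^2+2F_2\,{\rm Re}(a_Wa_3^*)+F_3|a_3|^2\\
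&+\frac{8zb}{x}|a_G|^2+4\,{\rm Re}\left[a_G^*(a_3+a_Y)\right]+\frac{x}{6z}|a_3+a_Y|^2,\\[4pt]
F_{f\bar f\gamma}={}&\frac xz\left(8|a_3|^2+\frac{40}{3}|a_Y|^2\right),\qquad\quad
F_{Zh\gamma}=\frac{x}{6z}|a_3-a_Y|^2 .
\end{aligned}\tag{9}
$$

The three shape functions are

$$
\begin{aligned}
F_1&=16\left[\frac{(1-xz)^2}{xz}B-\left(\frac{1+z^4}{z(1+z)}-\frac{2z(1+z^2)}{(1+z)^3}\right)C-\frac{x(1+z^4)}{z(1+z)^2}\theta-\frac{z(1+x^2)}{x}\right],\\[4pt]
F_2&=8+\frac{16(1+z^4)}{z(1+z)^2}\theta-\frac{32z(1+z^2)}{x(1+z)^3}C,\\[4pt]
F_3&=\frac{16}{x^2z}\left[\left(\frac{1+z^4}{1+z}+\frac{2z^2(1+z^2)}{(1+z)^3}\right)C-\frac{x(1+z^4)}{(1+z)^2}\theta-x(1-xz)+\frac{x^3}{12}\right].
\end{aligned}\tag{10}
$$

The remainder is power suppressed:

$$
|\mathcal R|\leq{\rm const}\times\left(\epsilon+\frac{\epsilon^2}{z}\right)\frac{\ln(1/\epsilon)}{xz}\sum_i|d_{1i}|^2,\tag{11}
$$

with a constant which depends only on the couplings.

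Two features of Eq. (9) are absent for a neutral pair. First, a charged pair can annihilate into a real photon and a virtual $\gamma$ or $Z$. The resulting $f\bar f\gamma$ channel suffers no helicity suppression, includes every Standard Model fermion and rises as $x/(1-x)$. Second, gauge and quartic amplitudes interfere at leading power and give a term independent of $x$. The power suppression of this interference found in Ref. [2] is special to $d_c=0$.

For a fermionic multiplet with only gauge interactions, the ratio of Eq. (8) to $(\sigma v)_{TT}$ is unchanged, with $a_G=0$. This spin independence was noted in Ref. [6] for $Y=0$ and $W^+W^-\gamma$. The Appendix gives an argument which also covers $Y\neq0$ and the other channels. Eq. (9) thus supplies, for the wino, the Higgsino and the quintuplet, the fixed-order spectrum at energies where the collinear approximation is now used.

Several published results are limits of Eq. (9).

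* For $d_c=0$, the terms $F_1|a_W|^2$ and $8zb|a_G|^2/x$ reproduce the gauge and quartic spectra of Ref. [2] at leading power. (In the gauge term, the logarithm $B(x)$ is printed there with the opposite sign, which would make the rate negative.)
* The function $\alpha F_1/8\pi$ gives the neutral wino spectrum of Ref. [10], namely its Eq. (7) for $z\gg\epsilon$ and its Eq. (5) for $z\ll1$.
* A charged wino pair has $a_3=2a_W$ and $a_Y=a_G=0$. For $z\ll1$ we find

$$
\frac{1}{(\sigma v)_{TT}}\frac{d(\sigma v)_{WW\gamma}}{dx}\to\frac{2\alpha}{\pi z}\left[4\ln\frac{z}{\epsilon^2}-3\ln\left(1+\frac{z^2}{\epsilon^2}\right)-\frac{z^2}{z^2+\epsilon^2}-\frac{29}{8}\right].\tag{12}
$$

This agrees with Eq. (9) of Ref. [10], which was obtained with effective field theory, and it tests $F_2$ and $F_3$ as well as $F_1$.

The $f\bar f\gamma$ term also agrees at the endpoint with Eq. (12) of Ref. [10]. For the small $Zh\gamma$ term we obtain $1/48$ in place of the $1/(48c_W^2)$ printed there. With our value, the constant terms multiplying $|a_3|^2/z$ add up to $-44/3+25/3=-2\times19/6$, where $19/6$ is the one-loop coefficient of the $SU(2)_L$ beta function.

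## 4 Gamma-ray signals

The gamma-ray flux is proportional to Eq. (8), to which the line and the photons from decays must be added. Since the amplitudes in Eq. (4) interfere, one may ask whether they can conspire to remove the hard photons. We answer this question for the leading-power spectrum $F=F_{WW\gamma}+F_{f\bar f\gamma}+F_{Zh\gamma}$.

The quartic couplings appear only through $a_G$. In our energy range $B\geq\ln(4m_t^2/M_W^2)$, so $b>1$. Completing the square gives

$$
\frac{8zb}{x}|a_G|^2+4\,{\rm Re}\left[a_G^*(a_3+a_Y)\right]\geq-\frac{x}{2zb}|a_3+a_Y|^2 .\tag{13}
$$

In the inert doublet model $a_Y=t^2a_3$, with $t=\tan\theta_W$. Hence

$$
F\geq F_1|a_W|^2+2F_2\,{\rm Re}(a_Wa_3^*)+\tilde F_3|a_3|^2,\tag{14}
$$

where

$$
\tilde F_3=F_3+\nu\frac xz,\qquad \nu=\frac{25+41t^4}{3}-\frac{(1+t^2)^2}{2b}.\tag{15}
$$

The coefficients $F_1$ and $\tilde F_3$ are themselves spectra of particular states, and so are positive at leading power. Minimizing Eq. (14) over $a_3$, or over $a_W$, we obtain

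$$
\frac{d(\sigma v)}{dx}\geq\frac{\alpha}{8\pi}\left(F_1-\frac{F_2^2}{\tilde F_3}\right)(\sigma v)_{TT},\tag{16}
$$

$$
\frac{d(\sigma v)}{dx}\geq\frac{\alpha_2c_W^2}{8\pi}\left(\tilde F_3-\frac{F_2^2}{F_1}\right)(\sigma v)_{\rm line},\tag{17}
$$

with $\alpha_2=g^2/4\pi$. These inequalities hold for all quartic couplings and all Sommerfeld factors. They are optimal at each $x$ if the Sommerfeld factors are regarded as free. For instance, Eq. (16) is saturated by $a_3=-F_2a_W/\tilde F_3$ and $a_G=-x(a_3+a_Y)/(4zb)$.

For a general multiplet we minimize over $a_Y$ as well. Eq. (16) then holds with $\nu=25/3-41/(82b-3)$, independently of $j$ and $Y$.

To see the shape of the bound, set $z=\beta\epsilon$ and let $\epsilon\to0$ at fixed $\beta$. Then $\theta\to\beta^2/(1+\beta^2)$, and Eq. (16) becomes

$$
\frac{1}{(\sigma v)_{TT}}\frac{d(\sigma v)}{dx}\geq\frac{2\alpha}{\pi\epsilon\beta}\left[\ln(1+\beta^2)-\theta-\frac{\theta^2}{C-\theta-\frac{11}{12}+\frac{\nu}{16}}\right].\tag{18}
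$$

The first two terms are the bump of Ref. [2]. The third is the largest possible destructive interference. It vanishes as $1/\ln(1/\epsilon)$, because $C=\ln(1/\epsilon)+O(1)$.

The limiting curve is maximal when $2\theta^2+\theta=-\ln(1-\theta)$, that is, at $\beta\simeq3.6$. The lower bound therefore has, asymptotically, a peak at $1-x\simeq1.8\,M_W/M$ with height $0.60\,\alpha M/M_W$. Large quartic couplings can add a smooth component underneath this peak, but the flux cannot fall below it.

Table 1 evaluates the closed formulas at $x=0.9$. At least 63% of the gauge spectrum of Ref. [2], normalized to $(\sigma v)_{TT}$, survives at 1 TeV, and at least 90% at 10 TeV.

| $M$ (TeV) | $F_1$ | $F_2$ | $F_3$ | $1-\dfrac{F_2^2}{F_1\tilde F_3}$ | $r$ for $d_0=d_c$ | $r$ for $d_0=0$ | maximal $r$ |
|---|---|---|---|---|---|---|---|
| 1 | 187 | 119 | 118 | 0.63 | 0.15 | 0.29 | 1.9 |
| 3 | 483 | 132 | 123 | 0.83 | 0.10 | 0.22 | 0.9 |
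| 10 | 834 | 134 | 124 | 0.90 | 0.07 | 0.18 | 0.8 |

*Table 1: Leading-power values at $x=0.9$, for $M_W=80.4$ GeV and $t^2=0.30$. The last three columns give $r=(F_{f\bar f\gamma}+F_{Zh\gamma})/F_{WW\gamma}$ for $a_G=0$.*

The table also measures the channels omitted in Ref. [4]. They add 7–15% for the isospin singlet $d_0=d_c$ and 18–29% for a purely charged pair. They are most important for $a_W/a_3=-F_2/F_1$, where they are comparable to $W^+W^-\gamma$ or larger. We have not determined whether the Schrödinger problem realizes this last ratio.

## 5 Conclusions

We have calculated the complete three-body photon spectrum of heavy inert doublet dark matter. It is an explicit quadratic form in four two-body amplitudes, and the same form describes other scalar and fermionic multiplets. It contains the spectrum of Ref. [2] and the fixed-order endpoint spectra of Ref. [10] as limits, and it adds the $f\bar f\gamma$ and $Zh\gamma$ channels to the inert doublet prediction. It also implies lower bounds which make the hard photon signal a prediction for all quartic couplings and Sommerfeld factors.

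These results treat the Sommerfeld effect to all orders and the annihilation itself at tree level. Sudakov logarithms are not resummed, and they will modify both the spectrum and the bounds at multi-TeV masses. Eq. (9) provides the fixed-order term needed to match such a resummation away from the endpoint.

## Appendix

We set $M=1$ and $m=M_W=2\epsilon$. The symbol $\lesssim$ denotes an inequality up to a constant which depends only on the couplings and is homogeneous in the Sommerfeld factors.

**Kinematics and gauge.** Label the $W^+$, $W^-$ and photon by $1,2,3$, with energies $x_1,x_2,x$. Define

$$
y_i=1-x_i,\qquad w=y_1y_2,\qquad D=x_1x_2=w+z .
$$

Then $y_1+y_2=x$ and $x_{1,2}\geq z$. As in Ref. [2],

$$
\frac{d(\sigma v)}{dx}=\frac1{128\pi^3}\int dy_1\sum|\mathcal M|^2,\qquad |y_1-y_2|\leq xA,\qquad A=\sqrt{1-4\epsilon^2/z}.\tag{19}
$$

We work in the temporal gauge and regard each Goldstone field as an additional spatial component of its gauge field, a device familiar from Refs. [12]. The quadratic terms of the $W$ and its couplings to the photon are then those of five-dimensional Yang–Mills theory.

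The spatial momenta are the Euclidean four-vectors $K_1=(\vec k_1,m)$, $K_2=(\vec k_2,-m)$ and $K_3=(\vec k_3,0)$. They add up to zero and satisfy $|K_i|=x_i$, with $x_3=x$. The three polarizations of each $W$ are unit vectors $E_i\perp K_i$, whose extra components we call $\chi_i$. The photon polarization $E_3\perp K_3$ has no extra component. We will use

$$
\xi\equiv\frac{K_1\cdot K_2}{D}=\frac{w-z}{D},\qquad \kappa^2=\frac{4wz}{x^2},\qquad k_T^2\equiv\sum_{E_3}(K_1\cdot E_3)^2=\kappa^2-m^2 .\tag{20}
$$

Here $\kappa$ is the component of $K_1$ orthogonal to $K_3$.

**The amplitude.** In this gauge an on-shell photon does not couple linearly to a heavy particle at rest. The leading diagrams, as we verify below, consist of one contact vertex from Eq. (4) and one Standard Model cubic vertex.

Attaching the temporal-gauge propagator to the Yang–Mills vertex gives the off-shell current [13] of the $W^+\gamma$ system. It equals $eJ_1$, with

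$$
2y_2J_1=(K_1\cdot E_3)E_1-(K_3\cdot E_1)E_3+(E_1\cdot E_3)\frac{x_1K_3-xK_1}{x_1+x}.\tag{21}
$$

The current $J_2$ of the $W^-\gamma$ system follows by exchanging $1\leftrightarrow2$ and reversing the overall sign. Introduce

$$
\begin{aligned}
N&=(E_1\cdot E_2)(K_1\cdot E_3)+(E_2\cdot E_3)(K_2\cdot E_1)+(E_3\cdot E_1)(K_3\cdot E_2),\\
S_0&=\chi_1\chi_2\,K_1\cdot E_3,\qquad S_1=m\chi_2\,E_1\cdot E_3,\qquad S_2=m\chi_1\,E_2\cdot E_3 .
\end{aligned}\tag{22}
$$

The charged contact vertex is $a_W$ times the four-dimensional Euclidean product, plus $a_G-a_W$ times the product of the extra components. The two contractions are

$$
E_2\cdot J_1=\frac{N}{2y_2},\qquad \chi_2J_1^{\rm extra}=\frac1{2y_2}\left(S_0-\frac{x}{1+y_2}S_1\right),\tag{23}
$$

and similarly for $J_2$.

In the remaining diagrams the photon leaves the contact vertex and a neutral boson turns into $W^+W^-$. Contracted with $E_3$, the photon vertex is $2eN$. The hypercharge vertex follows from $|D_\mu\Phi|^2$ and equals $g'P$, with $P=S_0-S_1-S_2$. The $W^3$ vertex is therefore $g(2N-P)$. We replace the $Z$ propagator by $1/4z$, which is a relative error $O(\epsilon^2/z)$. The heavy mass splittings cause errors of the same order.

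Adding these diagrams gives $\mathcal M=\frac e2\mathcal A$ up to a phase, where

$$
\mathcal A=c_NN+c_0S_0-c_1S_1-c_2S_2,\tag{24}
$$

$$
\begin{aligned}
c_N&=\frac{xa_W}{w}+\frac{a_3}{z},\qquad c_0=\frac{x(a_G-a_W)}{w}+\frac{a_Y-a_3}{2z},\\
c_{1,2}&=\frac{x(a_G-a_W)}{y_{2,1}(1+y_{2,1})}+\frac{a_Y-a_3}{2z}.
\end{aligned}
$$

By Eq. (19), $F_{WW\gamma}=\int dy_1\sum|\mathcal A|^2$.

**The other diagrams.** These fall into two classes.

In the first class, the pair annihilates into a single virtual boson. For a gauge boson the vertex is proportional to the difference of the heavy momenta and vanishes. For the Higgs boson the vertex is $O(\epsilon)$. Its propagator is $O(1)$, and the rest of the diagram contains at most one current $J_i$.

In the second class there is at least one heavy propagator. One end of the heavy line then emits a single external boson, and the diagram vanishes unless this is a $W$. Both the gauge vertex, $\vec k_i\cdot\vec E_i=\mp m\chi_i$, and the trilinear Goldstone vertex are $O(\epsilon)$. The adjacent propagator is $O(1/x_i)$. There are three possibilities for the other end:

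* It is a contact vertex, which is $O(1)$.
* It is a linear vertex with the current of the other $W$. Eq. (21) gives $(K_1+K_3)\cdot J_1=(E_1\cdot E_3)(x-x_1)/(x+x_1)$, so this vertex is $\lesssim1+\epsilon|J_j|$.
* It emits the second $W$, with the photon in between. The whole diagram is then $\lesssim\epsilon^2/(x_1x_2)$.

Since $x_i\geq m$, the omitted amplitude obeys

$$
|\delta\mathcal M|\lesssim\epsilon\left(|J_1|+|J_2|+\frac1{x_1}+\frac1{x_2}\right).\tag{25}
$$

The squares of the three terms in Eq. (21) are bounded by $4y_2/x$, $4y_2/z$ and $y_2$. Thus $|J_1|^2\lesssim1/(xzy_2)$. Also $\int dy_1/x_i^2\leq1/z$. It follows that

$$
\int dy_1|\delta\mathcal M|^2\lesssim\epsilon^2\,\frac{\ln(1/\epsilon)}{xz}.
$$

The same integral of $|\mathcal A|^2$, computed below, is $\lesssim\ln(1/\epsilon)/(xz)$. By the Cauchy–Schwarz inequality, the omitted diagrams and their interference with $\mathcal A$ satisfy Eq. (11).

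**Polarization sums.** The $K_i$ span a plane, which has two normal directions. Let $e_i\perp K_i$ be unit vectors in this plane, oriented so that $K_{i+1}\cdot e_i=x\kappa/x_i$, with indices taken cyclically.

If $E_3=e_3$, then $N=-\kappa(1+z^2-D)/D$ for $(E_1,E_2)=(e_1,e_2)$. Moreover, $N=\kappa$ when both $W$ bosons are polarized along the same normal. If $E_3$ is a normal $n$, then $N=x\kappa/x_1$ for $(e_1,n)$ and $N=x\kappa/x_2$ for $(n,e_2)$. All other components vanish. The sums over $W$ polarizations in the two cases are

$$
\Sigma_\parallel=\kappa^2\left[\frac{(1+z^2-D)^2}{D^2}+2\right],\qquad \Sigma_\perp=\kappa^2x^2\,\frac{(1+z)^2-2D}{D^2}.\tag{26}
$$

The photon cannot be polarized along the extra direction, whose projection on $e_3$ is $m/\kappa$. Removing this polarization leaves $(1-m^2/\kappa^2)\Sigma_\parallel+(1+m^2/\kappa^2)\Sigma_\perp$, that is,

$$
\sum N^2=\kappa^2\left(1+\frac{2U}{D^2}\right)-m^2(2+\xi^2),\qquad U=D^2-2(1-xz)D+1+z^4 .\tag{27}
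$$

For $m=0$ and $a_3=a_W$, the term containing $U$ has the structure known from pseudoscalar quarkonium and three gluons [14].

The other sums follow from $\sum E_i^IE_i^J=\delta^{IJ}-K_i^IK_i^J/x_i^2$. With $\beta_i^2=1-m^2/x_i^2$, they are

$$
\begin{aligned}
\sum NS_0&=k_T^2\left(1+\frac{m^2\xi}{D}\right), &\sum S_0^2&=k_T^2\beta_1^2\beta_2^2,\\
\sum NS_1&=m^2\left(\frac{k_T^2\xi}{D}-2\,\frac{x_2+x_1\xi}{x_2}\right), &\sum S_0S_1&=-\frac{m^2k_T^2\beta_2^2}{x_1^2},\\
\sum S_1^2&=m^2\beta_2^2\left(2-\frac{k_T^2}{x_1^2}\right), &\sum S_1S_2&=\frac{m^4k_T^2}{D^2},
\end{aligned}\tag{28}
$$

together with their images under $1\leftrightarrow2$.

The terms with an explicit $m^2$ matter only through their double poles at $y_1=0$ and $y_2=0$. At $y_2=0$ one has $x_2=1$, $x_1=z$ and $\xi=-1$. The residue is then $-m^2$ times

$$
3|a_W|^2+(1-2x^2)\left(|a_G|^2-|a_W|^2\right).
$$

We therefore obtain

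$$
\begin{aligned}
\sum|\mathcal A|^2={}&\frac{2\kappa^2U}{D^2}\left|\frac{xa_W}{w}+\frac{a_3}{z}\right|^2+\kappa^2\left|\frac{xa_G}{w}+\frac{a_3+a_Y}{2z}\right|^2\\
&-\frac{m^2x^2}{w^2}\left[2(1+x^2)|a_W|^2+(1-2x^2)|a_G|^2\right]+O\!\left(\frac{m^2}{wz^2}\right).
\end{aligned}\tag{29}
$$

The last estimate is uniform in phase space. To check it, note that $1-\xi^2$, $\kappa^2/D$ and $\kappa^2/x_i^2$ are each at most $\min\{1,4w/(x^2z)\}$, and that $m\leq\kappa$. For $\sum NS_1$, use also $w\leq x_2$ and $x_2+x_1\xi=x-2y_2z/x_2$, whose modulus is at most $x$. The remainder integrates to $O(\epsilon^2B/xz^2)$, in agreement with Eq. (11).

**Integration.** The minimum of $w$ is $\epsilon^2x^2/z$, so the minimum of $D$ is $z/\theta$. Using $x/w=1/y_1+1/y_2$ and $(1+z)/D=1/x_1+1/x_2$, we find

$$
\begin{gathered}
\int dy_1=x,\qquad\int w\,dy_1=\frac{x^3}{6},\qquad\int\frac{dy_1}{w}=\frac{2B}{x},\qquad\int\frac{m^2x^2}{w^2}dy_1=\frac{8z}{x},\\
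\int\frac{dy_1}{D}=\frac{2C}{1+z},\qquad\int\frac{dy_1}{D^2}=\frac{2x\theta}{z(1+z)^2}+\frac{4C}{(1+z)^3}.
\end{gathered}\tag{30}
$$

Here we expanded in $\epsilon^2/z$ at fixed $\theta$. The neglected terms again satisfy Eq. (11). At small $x$ this holds because the error in $C$ is $O(\epsilon^2x/z)$.

Let $I_n=\int dy_1\,w^nU/D^2$. Eq. (30) gives

$$
I_0=x+\frac{2x(1+z^4)\theta}{z(1+z)^2}-\frac{4z(1+z^2)}{(1+z)^3}C .\tag{31}
$$

Partial fractions, with $U=(1-xz)^2-2x^2w+w^2$, then yield

$$
\begin{aligned}
I_1&=xz+\frac{x^3}{6}-2x(1-xz)+\frac{2(1+z^4)}{1+z}C-zI_0,\\
zI_{-1}&=\frac{2(1-xz)^2}{xz}B-\frac{2(1+z^4)}{z(1+z)}C+x-I_0 .
\end{aligned}\tag{32}
$$

From Eq. (29) we read off

$$
F_1=8zI_{-1}-\frac{16z(1+x^2)}{x},\qquad F_2=\frac{8I_0}{x},\qquad F_3=\frac{8I_1}{x^2z},\tag{33}
$$

which is Eq. (10). The second square in Eq. (29), together with the $|a_G|^2$ mass term, gives the second line of $F_{WW\gamma}$ in Eq. (9).

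**The remaining final states.** For $f\bar f\gamma$ and $Zh\gamma$, the classification above leaves a single unsuppressed diagram. The photon emerges from the contact vertex, and a virtual neutral gauge boson produces the other two particles. In particular, radiation from the fermion line requires annihilation into a single boson, which vanishes for a gauge boson and is suppressed by $\epsilon$ for the Higgs boson.

A pair with quantum numbers $T_3$ and $Y$ couples with strength $q=a_3T_3+a_YY$. Final-state masses give relative corrections $O(\epsilon^2/z)$. For a complex scalar, $\sum|\mathcal A|^2=|q|^2\kappa^2/z^2$, which integrates to $2x|q|^2/3z$. The neutral Higgs component has $q=(a_Y-a_3)/2$, and this gives $F_{Zh\gamma}$.

For a Weyl fermion, $\kappa^2$ is replaced by $2z-\kappa^2$, and the integral is twice as large. The Standard Model fermions have $\sum T_3^2=6$, $\sum Y^2=10$ and $\sum T_3Y=0$. This gives $F_{f\bar f\gamma}$.

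For $\gamma\gamma\gamma$, $\gamma\gamma Z$, $\gamma ZZ$, $\gamma\gamma h$ and $\gamma hh$, the Standard Model has no cubic vertex which completes a leading diagram. These final states contribute only to $\mathcal R$. This establishes Eqs. (8)–(11) for scalar multiplets.

**Fermionic multiplets.** Neglect first all Standard Model masses. In the second-order formulation [15], a heavy fermion has the vertices of a scalar and, in addition, a spin vertex $\sigma^{\mu\nu}F_{\mu\nu}$. The latter is a traceless $2\times2$ matrix. It contains only the self-dual or only the anti-self-dual field strength, as we choose. For a pair at rest, the spin-singlet projection is a trace over this matrix space, so diagrams with exactly one spin vertex vanish.

Among three gauge bosons, at least two have equal helicity, and the tree-level field which these two generate has definite duality [16]. We choose the formulation in which that field has no spin vertex. Every spin vertex must then involve the third boson. There is consequently at most one, and its contribution vanishes.

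For a photon and a matter pair, we choose the formulation in which the photon has no spin vertex, with the same conclusion. The argument also applies to the two-body amplitudes. Each helicity amplitude therefore equals the scalar one with $a_G=0$, up to a common normalization and a phase independent of the annihilating pair.

At leading power, the $W$ mass matters only when a $W$ is soft or collinear to the photon. In these regions the amplitude factorizes into a two-body amplitude and an emission factor which does not depend on the spin of the heavy particles [17]. Eq. (9) thus carries over to fermions. This last step relies on standard factorization, and we have derived the explicit error bound (11) only for scalars.
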